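\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{quest}[subsubsection]{Question}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BG}{{\mathbb G}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\vol}{\on{vol}}
\newcommand{\adj}{\on{adj}}
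\newcommand{\eu}{\mathrm{eu}}

\begin{document}

\title[Local densities of minimal models]{Local densities of minimal models in representations of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $V$ be a representation of a split reductive group. An integral vector of $V$ over a $p$-adic field is called minimal if no integral vector in its orbit has invariants of smaller valuation. In the classical examples the density of minimal vectors is a rational function of $p$. We show that this is false in general: the number of $\BF_p$-points of any scheme of finite type over $\BZ$ is a $\BQ(p)$-linear combination of such densities. On the other hand, once tamely ramified extensions are allowed, the amount by which the invariants can be lowered has a distribution given by explicit polynomials in $1/p$, for every $V$ and every $p$. This gives a closed formula for the Igusa zeta function of an arbitrary null cone, for $p$ outside an explicit finite set. The formula comes from computing the Euler characteristic of a convex subset of the Bruhat--Tits building.
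\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The main result}

Let $G$ be a split connected reductive group over $\BZ$, let $V$ be a representation of $G$ on a free $\BZ$-module of finite rank, and let $\chi$ be a non-trivial character of $G$. Let $K$ be a non-archimedean local field of any characteristic. We write $\CO$ for its ring of integers, $\varpi$ for a uniformizer, $v$ for the valuation, and $\BF_q$ for the residue field, of characteristic $p$.

\sssec{}

A vector $x\in V(\CO)$ is called \emph{minimal} if there is no $g\in G(K)$ such that
$$g^{-1}x\in V(\CO)\quad\text{and}\quad v(\chi(g))>0.$$
Suppose that $f$ is a polynomial on $V$ with $f(gx)=\chi(g)^df(x)$ for some $d>0$, and that $f(x)\neq 0$. Then minimality means that $x$ minimizes $v\circ f$ among the integral vectors of its orbit. We denote by
$$\rho_V(K)\in [0,1]$$
the measure of the set of minimal vectors.

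\medskip

The triple $(G,V,\chi)$ will be called \emph{standard} if $G=\BG_m\times G_0$, the factor $\BG_m$ acts by homotheties, and $\chi$ is the first projection. In this case $x$ is minimal if and only if its $G_0(K)$-orbit does not meet $\varpi V(\CO)$.

\sssec{}

Several of these densities are classical. For the equations $y^2=x^3+ax+b$ one has $\rho_V(\BQ_p)=1-p^{-10}$; see \cite{CS} for general Weierstrass equations and for refinements by reduction type. A non-degenerate binary cubic form is minimal if and only if its cubic ring is maximal, and $\rho_V(\BQ_p)=(1-p^{-2})(1-p^{-3})$ by \cite{DH}. The densities for the representations that parameterize quartic and quintic rings were found by Bhargava \cite{Bh}, and they too are polynomials in $1/p$. For forms of any degree in any number of variables, minimality is Koll\'ar's notion of semistability over $\CO$, see \cite{Kol,ES}.

\medskip

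These examples, and the rationality in $p$ of many related densities (see, e.g., \cite{BCFG}), lead to the following question. We have not seen it in print in this generality.

\begin{quest} \label{q:main}
Is $\rho_V(\BQ_p)$ always a rational function of $p$, at least for large $p$?
\end{quest}

Our main result says that the answer is no, and that the densities $\rho_V$ are as complicated as point counts of arbitrary schemes.

\begin{thm} \label{t:universal}
Let $Y$ be a scheme of finite type over $\BZ$. There exist finitely many standard triples $(G_i,V_i,\chi_i)$, with each $G_i$ a product of general linear groups, and rational functions $r_i\in \BQ(q)$, such that
$$\#Y(\BF_q)=\sum_i r_i(q)\cdot \rho_{V_i}(K)$$
for every $K$ with $q$ sufficiently large.
\end{thm}

The statement is modeled on the theorem of Belkale and Brosnan \cite{BB} on graph hypersurfaces. As in their work, the last step of the proof goes through configurations of points.

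\sssec{}

Here is a single explicit counterexample. Let $F_d$ be the space of ternary forms of degree $d$, on which $GL_3$ acts by $(gf)(X)=f(\adj(g)X)$, where $\adj(g)=\det(g)\,g^{-1}$. Let $\tau$ be Ramanujan's function.

\begin{thm} \label{t:tau}
Consider the standard triple with $G_0=GL_3$ and
$$V={\det}^{\oplus 28}\oplus {\det}^{-1}\oplus F_3\oplus F_{25}^{\oplus 3}.$$
There is a rational function $R$ such that
$$\rho_V(\BQ_p)=R(p)-\frac{\tau(p)}{10!\,p^{33}}+O(p^{-28}).$$
No rational function of $p$ agrees with $\rho_V(\BQ_p)$ on a set of primes of positive upper density.
\end{thm}

\ssec{Minimality up to tame extensions}

The picture changes completely if we allow ourselves to ramify the field.

\sssec{}

Extend $v$ to $\overline K$. Define the \emph{defect} of $x\in V(\CO)$ by
$$\delta(x):=\sup\,\{v(\chi(g))\;|\; L/K \text{ finite and tamely ramified},\ g\in G(L),\ g^{-1}x\in V(\CO_L)\}.$$
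Thus $\delta(x)\in [0,\infty]$. We shall compute the distribution of $\delta$.

\sssec{} \label{sss:notation}

Fix a split maximal torus $T\subset G$ and a Borel subgroup containing it. Let $\Lambda$ be the cocharacter lattice, $\fa:=\Lambda\otimes\BR$, and $\fa^+\subset\fa$ the closed dominant cone. Let $\Phi$ be the set of roots, $W$ the Weyl group, and $w_1,\ldots,w_n$ the weights of $V$, listed with multiplicity. Writing $\lceil a\rceil_+:=\max(0,\lceil a\rceil)$, for $y\in\fa^+$ set
$$e(y):=\sum_{i=1}^n\lceil w_i(y)\rceil_+-\sum_{\alpha\in\Phi}\lceil\alpha(y)\rceil_+\,,\qquad
\kappa(y):=\frac{\sum_{w\in W}q^{-\ell(w)}}{\sum_{w\in W,\;wy=y}q^{-\ell(w)}}\in\BZ[q^{-1}].$$

Suppose that a subset $A\subset \fa$ is partitioned into finitely many relatively open convex polytopes $\sigma$, and that a function $F$ is constant on each of them. The \emph{Euler integral} of $F$ is
$$\int_A F\,d\eu:=\sum_\sigma(-1)^{\dim\sigma}F(\sigma).$$
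It does not depend on the partition.

\begin{thm} \label{t:density}
Let $\Omega$ be a sufficiently large $W$-invariant rational convex polytope in the hyperplane $\{\chi=1\}\subset\fa$. Then for every $K$ and every real $t>0$,
\begin{equation} \label{e:formula}
\vol\{x\in V(\CO)\;|\;\delta(x)\geq t\}=\int_{t\Omega\,\cap\,\fa^+}\kappa(y)\,q^{-e(y)}\,d\eu .
\end{equation}
In particular, the left-hand side is given by a polynomial in $\BZ[q^{-1}]$ that does not depend on $K$.
\end{thm}

The meaning of ``sufficiently large'' depends only on the weights and on $\chi$, see Sect.~\ref{sss:fan}. Note that no residue characteristic is excluded.

\medskip

For small $t$, formula \eqref{e:formula} counts the unstable vectors in $V(\BF_q)$, see Lemma~\ref{l:unstable}. That the number of $\BF_q$-points of a null cone is given by a single polynomial in all characteristics is a theorem of Clarke and Premet \cite{CP}.

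\ssec{Zeta functions}

\sssec{} \label{sss:N}

Let $N$ be the least positive integer that kills the torsion subgroup of $\on{Hom}(\Lambda,\BZ)/\langle w_i\,,\,i\in I\rangle$ for every $I\subset\{1,\ldots,n\}$. For $\on{Re}s>0$ put
$$Z(s):=\int_{V(\CO)}q^{-s\delta(x)}\,dx.$$

A \emph{semi-invariant of degree $d$} is a polynomial $f$ on $V$ with $f(gx)=\chi(g)^df(x)$. Over an algebraically closed field, a vector is \emph{unstable} if all semi-invariants of positive degree vanish at it. For a standard triple the unstable vectors form the null cone of $G_0$.

\begin{thm} \label{t:Igusa} \hfill

\smallskip

\noindent{\em(a)} $Z(s)$ is a rational function of $q$ and $q^{-s/N}$ that does not depend on $K$. It is given by formula \eqref{e:zeta}.

\smallskip

\noindent{\em(b)} Let $f_1,\ldots,f_m\in\BZ[V]$ be semi-invariants of the same degree $d>0$ whose common zeros over $\overline\BF_p$ are the unstable vectors. If $p\nmid N$, then $\delta(x)=\frac1d\min_i v(f_i(x))$ for all $x\in V(\CO)$. Consequently,
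$$\int_{V(\CO)}\max_i|f_i(x)|^s\,dx=Z(ds).$$
\end{thm}

By \cite{Se}, one can choose $f_1,\ldots,f_m$ so that the condition on common zeros holds for all $p$. For $GL_r$ acting on forms of degree $k$, every $p>k^r$ is prime to $N$, by Hadamard's inequality. For spaces of representations of a quiver one has $N=1$.

\sssec{}

The integral in point (b) is the Igusa zeta function of the ideal $(f_1,\ldots,f_m)$. Denef's general formula for such integrals requires a resolution of singularities and involves the point counts of its strata, see \cite{De}. Closed formulas are known for particular families, such as many prehomogeneous spaces \cite{Ig}, monomial ideals \cite{HMY} and determinantal ideals \cite{Do}. Theorem~\ref{t:Igusa} treats all representations at once. It uses neither a resolution nor any knowledge of the invariants, and it applies to $K=\BF_q(\!(\varpi)\!)$.

\ssec{The role of convexity}

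\sssec{}

The reason for the contrast between Theorems~\ref{t:universal} and \ref{t:density} is the following. A vector $x$ defines a convex subset $C(x)$ of the Bruhat--Tits building, namely the set of points with respect to which $x$ is integral. This convexity is well known. It underlies the non-archimedean Kempf--Ness theory \cite{Bu,Ma}, the optimal points of Moy and Prasad \cite{MP}, and Rumely's minimal resultant locus \cite{Ru}.

\medskip

The inequality $\delta(x)\geq t$ holds if and only if a certain compact convex part of $C(x)$ is \emph{non-empty}. This is detected by its Euler characteristic, which is a sum over cells and can therefore be integrated over $x$. The same device appears in Kottwitz's construction of Euler--Poincar\'e functions \cite{Kot}.

\sssec{}

Failure of minimality over $K$ means instead that a part of $C(x)$ contains a point of the \emph{discrete} set $G(K)/G(\CO)$. We show that this condition can encode the existence of an $\BF_q$-point on a random subvariety of a product of projective spaces.

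\ssec{Open questions}

The representations in Theorems~\ref{t:universal} and \ref{t:tau} are reducible, and the proofs use the center of $G_0$. So the following special case of Question~\ref{q:main} is not decided here.

\begin{quest}
Is the density of Koll\'ar-semistable hypersurfaces of a given degree and dimension always a rational function of $p$?
\end{quest}

Formula \eqref{e:zeta} gives a list of candidate poles for $Z(s)$, but we do not determine which of them cancel.

\begin{quest}
Can the monodromy conjecture for null cones be deduced from \eqref{e:zeta}?
\end{quest}

\ssec{Organization of the paper}

\sssec{}

Sect.~\ref{s:building} collects the facts about buildings that we need. In Sect.~\ref{s:convex} we express minimality and the defect in terms of $C(x)$.

\sssec{}

Sect.~\ref{s:SL2} carries out the computation for binary quadratic forms. Theorems~\ref{t:density} and \ref{t:Igusa} are proved in Sects.~\ref{s:density} and \ref{s:zeta}.

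\sssec{}

In Sect.~\ref{s:points} we relate minimality to rational points. Theorem~\ref{t:universal} is proved in Sect.~\ref{s:universal}, and Theorem~\ref{t:tau} in Sect.~\ref{s:tau}. These three sections use nothing from the preceding ones except Corollary~\ref{c:finite}.

\ssec{Conventions and notation}

Haar measures on free $\CO$-modules have total mass $1$, and $v(\varpi)=1$. We fix a $\BZ$-basis of $V$ consisting of vectors of weights $w_1,\ldots,w_n$, and write $x_1,\ldots,x_n$ for the coordinates of $x$. Characters of $T$ are regarded as linear forms on $\fa$.

\section{Recollections on buildings} \label{s:building}

The facts stated in Sect.~\ref{ss:building} can be found in \cite[Sects.~6.4 and 7]{BT} and \cite{Ti}, unless another reference is given.

\ssec{The building} \label{ss:building}

\sssec{}

Let $T(K)$ act on $\fa$ so that $\lambda(\varpi)$ is the translation by $\lambda\in\Lambda$ and $T(\CO)$ acts trivially. (This is opposite to the more common sign convention.) Together with the linear action of $W$, this defines an action of the normalizer $N_G(T)(K)$.

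\medskip

For $y\in\fa$ let $G_y\subset G(K)$ be generated by $T(\CO)$ and the root elements $u_\alpha(r)$ with $v(r)\geq\alpha(y)$. The extended building $\CB=\CB_K$ is the quotient of $G(K)\times\fa$ by the relations
$$(gh,y)\sim(g,y)\ \text{ for } h\in G_y\,,\qquad (g\nu,y)\sim(g,\nu y)\ \text{ for }\nu\in N_G(T)(K).$$
It is a complete CAT(0) space, and any two of its points lie in an apartment $g\fa$. In particular, a non-empty convex subset of $\CB$ is contractible.

\medskip

The function $\chi$ extends to $\CB$ by $\chi(gy)=\chi(y)+v(\chi(g))$. It is affine on each apartment.

\sssec{} \label{sss:index}

Every $G(\CO)$-orbit in $\CB$ meets $\fa^+$ in exactly one point. For $y\in\CB$ we denote this point by $y^+$.

\medskip

The stabilizer $G(\CO)_y$ of $y\in\fa^+$ is generated by $T(\CO)$ and the elements $u_\alpha(r)$ with $v(r)\geq\lceil\alpha(y)\rceil_+$. Its image in $G(\BF_q)$ is the parabolic subgroup $P_y(\BF_q)$ whose roots are those with $\alpha(y)\leq 0$. The Iwahori factorization gives
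\begin{equation} \label{e:index}
[G(\CO):G(\CO)_y]=[G(\BF_q):P_y(\BF_q)]\prod_{\alpha(y)>0}q^{\lceil\alpha(y)\rceil-1}
=\kappa(y)\prod_{\alpha\in\Phi}q^{\lceil\alpha(y)\rceil_+}.
\end{equation}

\sssec{} \label{sss:descent}

For a finite Galois extension $L/K$, the Galois group acts on $\CB_L$ by isometries, via $\gamma(g,y)=(\gamma(g),y)$. By the Bruhat--Tits fixed point theorem, every non-empty closed convex Galois-stable subset of $\CB_L$ contains a fixed point.

\medskip

We shall use Rousseau's theorem: \emph{if $L/K$ is tamely ramified, then the set of fixed points in $\CB_L$ is $\CB_K$.} For a proof see \cite{Pr}.

\ssec{Convex functions}

\sssec{}

For $x\in V(K)$ and $y\in\fa$ set
$$\varphi_x(y):=\max_i\,\bigl(w_i(y)-v(x_i)\bigr).$$

\begin{lem} \label{l:convex}
The functions $\varphi_x$ extend uniquely to $\CB$ so that $\varphi_{gx}(gy)=\varphi_x(y)$ for all $g\in G(K)$. For $x\neq0$, the function $\varphi_x$ is continuous and convex.
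\end{lem}

\begin{proof}
For $y\in\fa$ the identity $\varphi_{gx}(gy)=\varphi_x(y)$ is clear if $g\in T(K)$ or $g\in N_G(T)(\BZ)$. The element $u_\alpha(r)$ acts on $V$ as $\sum_k r^kE_k$, where $E_k$ is defined over $\BZ$ and raises weights by $k\alpha$. So if $v(r)\geq\alpha(y)$, then $\varphi_{u_\alpha(r)x}(y)\leq\varphi_x(y)$. Replacing $r$ by $-r$ gives equality. This proves the first assertion.

\medskip

On each apartment $\varphi_x$ is a maximum of affine functions with slopes $w_i$. This proves the second assertion.
\end{proof}

\begin{cor} \label{c:ball}
If $\Omega\subset\fa$ is a $W$-invariant rational convex polytope and $t>0$, then $G(\CO)\cdot t\Omega$ is convex in $\CB$.
\end{cor}

\begin{proof}
The set in question is defined by finitely many inequalities $\omega(y^+)\leq c$, with $\omega$ a dominant character of $T$. Apply Lemma~\ref{l:convex} to the Weyl module $U$ of highest weight $\omega$. The function $\sup_{u\in U(\CO)}\varphi_u$ is convex and $G(\CO)$-invariant, and it equals $\omega$ on $\fa^+$. Hence $y\mapsto\omega(y^+)$ is convex.
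\end{proof}

\section{The convex set attached to a vector} \label{s:convex}

Throughout this section $x\in V(\CO)$.

\ssec{Definition}

\sssec{}

For $y\in\CB$ let $V_y:=\{x'\in V(K)\,|\,\varphi_{x'}(y)\leq0\}$. Thus $V_{gy}=gV_y$, and for $y\in\fa$ the lattice $V_y$ is given by the inequalities $v(x'_i)\geq w_i(y)$. In particular,
\begin{equation} \label{e:volume}
\vol\bigl(V(\CO)\cap kV_y\bigr)=\prod_i q^{-\lceil w_i(y)\rceil_+},\qquad k\in G(\CO),\ y\in\fa.
\end{equation}

\sssec{}

Set
$$C(x):=\{y\in\CB\;|\;x\in V_y\}.$$
By Lemma~\ref{l:convex}, this set is closed and convex. It is the union of the sets $kQ_k$ over $k\in G(\CO)$, where
$$Q_k:=\{y\in\fa\;|\;w_i(y)\leq v((k^{-1}x)_i)\text{ for all }i\}.$$
Each polyhedron $Q_k$ contains $0$.

\ssec{The defect as a maximum}

\begin{prop} \label{p:defect} \hfill

\smallskip

\noindent{\em(a)} $\delta(x)=\sup_{C(x)}\chi$.

\smallskip

\noindent{\em(b)} If $\delta(x)$ is finite, then the supremum is attained at a point $ky$ with $k\in G(\CO)$ and $y\in\frac1N\Lambda$. In particular, $\delta(x)\in\frac1N\BZ$.
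\end{prop}

\begin{proof}
Suppose that $y=\lambda/m\in Q_k$, where $\lambda\in\Lambda$ and $m$ is a positive integer prime to $p$. The field $L=K(\varpi^{1/m})$ is tame over $K$, and
\begin{equation} \label{e:model}
g:=k\cdot\lambda(\varpi^{1/m})\quad\text{satisfies}\quad g^{-1}x\in V(\CO_L),\quad v(\chi(g))=\chi(y).
\end{equation}
Since $Q_k$ is a rational polyhedron containing $0$, its affine hull is a rational linear subspace. So the points $y$ as above are dense in $Q_k$. Hence $\delta(x)\geq\sup_{C(x)}\chi$.

\medskip

Conversely, let $L/K$ be tame, and let $g\in G(L)$ satisfy $g^{-1}x\in V(\CO_L)$. We may assume that $L/K$ is Galois. The set
$$\{y\in\CB_L\;|\;\varphi_x(y)\leq0,\ \chi(y)=v(\chi(g))\}$$
is closed, convex and Galois-stable, and it contains $g\cdot0$. By Sect.~\ref{sss:descent} it contains a point of $\CB_K$. This proves (a).

\medskip

Let $\delta(x)$ be finite. The maximum of $\chi$ on $Q_k$ is attained on a minimal face. Such a face is an affine subspace given by equations $w_i(y)=b_i$, $i\in I$, with $b_i\in\BZ$. By the definition of $N$, the homomorphism $\langle w_i\,,\,i\in I\rangle\to\BZ$ sending $w_i$ to $b_i$ extends to a homomorphism $\on{Hom}(\Lambda,\BZ)\to\frac1N\BZ$. So the face contains a point of $\frac1N\Lambda$.

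\medskip

Thus the maxima for the various $k$ form a bounded subset of $\frac1N\BZ$, and (b) follows.
\end{proof}

\ssec{Truncation}

The set $C(x)$ can be very large. We now show that only a bounded part of it matters, with a bound independent of $x$ and $K$.

\sssec{} \label{sss:fan}

Fix a complete fan $\Sigma$ of strictly convex rational cones in $\fa$ such that none of the linear forms $w_1,\ldots,w_n,\chi$ changes sign on any cone of $\Sigma$.

\medskip

A polytope $\Omega$ as in Theorem~\ref{t:density} is called \emph{sufficiently large} if it contains all the points at which the rays of $\Sigma$ meet the hyperplane $\{\chi=1\}$. We fix such an $\Omega$.

\begin{lem} \label{l:shorten}
If $y'$ and $y''$ lie in the same cone of $\Sigma$, then $V(\CO)\cap V_{y'+y''}\subset V_{y'}$.
\end{lem}

\begin{proof}
For every $i$ one has $w_i(y')\leq\max(0,w_i(y'+y''))$.
\end{proof}

\begin{cor} \label{c:truncate}
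For $t>0$, one has $\delta(x)\geq t$ if and only if $C(x)$ meets $G(\CO)\cdot t\Omega$.
\end{cor}

\begin{proof}
The ``if'' part follows from Proposition~\ref{p:defect}(a).

\medskip

Suppose that $\delta(x)\geq t$. By Proposition~\ref{p:defect}, some $Q_k$ contains a point $y$ with $\chi(y)\geq t$. Since $0\in Q_k$, we may assume that $\chi(y)=t$. Choose a cone of $\Sigma$ containing $y$; the form $\chi$ is non-negative on it. Write $y$ as a sum of vectors lying on the rays of this cone. Let $y'$ be the sum of those terms on which $\chi$ is positive. Then $y'\in t\Omega$, and $y'\in Q_k$ by Lemma~\ref{l:shorten}.
\end{proof}

The next corollary is the integral version of the same argument. For hypersurfaces, finiteness statements of this kind are proved in \cite{ES}.

\begin{cor} \label{c:finite}
There is an integer $D$, independent of $K$, such that the minimality of $x$ depends only on $x$ modulo $\varpi^D$.
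\end{cor}

\begin{proof}
By the Cartan decomposition, $x$ is not minimal if and only if $k^{-1}x\in V_\lambda$ for some $k\in G(\CO)$ and some $\lambda\in\Lambda$ with $\chi(\lambda)>0$.

\medskip

For each $\sigma\in\Sigma$ choose a finite set of generators of the monoid $\sigma\cap\Lambda$. Write $\lambda$ as a sum of generators of one such monoid. One of the summands has $\chi>0$, and by Lemma~\ref{l:shorten} it can replace $\lambda$. So we can take for $D$ any positive integer bounding the values of the $w_i$ on all the generators.
\end{proof}

\section{The case of binary quadratic forms} \label{s:SL2}

The simplest non-trivial case already shows the mechanism of Theorem~\ref{t:density}. Take the standard triple with $G_0=SL_2$ acting on the forms $aX^2+bXY+cY^2$, and take $t=1$.

\ssec{Counting vertices and edges}

\sssec{}

The subset $\{\chi=1\}\subset\CB$ is the $(q+1)$-regular tree. Let $\eta$ be the coordinate on its standard apartment given by the positive root. A form lies in $V_\eta$ if and only if
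$$v(a)\geq1+\eta,\qquad v(b)\geq1,\qquad v(c)\geq1-\eta.$$
We can take $\Omega=\{|\eta|\leq1\}$. Then $G(\CO)\cdot\Omega$ is a star with $q+1$ edges.

\sssec{}

The part of $C(x)$ inside the star is either empty or a subtree. So the number of its vertices minus the number of its edges is $1$ if $\delta(x)\geq1$, and $0$ otherwise.

\medskip

Each of the $q+2$ vertices of the star belongs to $C(x)$ with probability $q^{-3}$. Each edge does so with probability $q^{-4}$. Therefore
\begin{equation} \label{e:SL2}
\vol\{\delta\geq1\}=(q+2)q^{-3}-(q+1)q^{-4}=q^{-2}+q^{-3}-q^{-4}.
\end{equation}

\ssec{The prime $2$}

For odd $p$, the number \eqref{e:SL2} is the probability that $\varpi^2$ divides $b^2-4ac$. For $K=\BQ_2$ that probability is $1/2$, whereas \eqref{e:SL2} equals $5/16$. So the hypothesis on $p$ in Theorem~\ref{t:Igusa}(b) cannot be dropped.

\section{The distribution of the defect} \label{s:density}

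In this section we prove Theorem~\ref{t:density}.

\ssec{A finite cell complex}

\sssec{}

Cut the polytope $t\Omega\cap\fa^+$ by all the hyperplanes on which a root or a weight $w_i$ takes an integer value. This gives a finite polyhedral complex. Let $\sigma$ run through its relatively open cells.

\medskip

The lattice $V_y$ and the stabilizer $G(\CO)_y$ are the same for all $y\in\sigma$. We denote them by $V_\sigma$ and $G(\CO)_\sigma$.

\sssec{}

By Sect.~\ref{sss:index}, the translates $k\sigma$, for $k\in G(\CO)/G(\CO)_\sigma$, are pairwise disjoint and finite in number. They make $G(\CO)\cdot t\Omega$ into a finite polyhedral complex.

\medskip

The set
$$C_t(x):=C(x)\cap G(\CO)\cdot t\Omega$$
is closed, and it is the union of those $k\sigma$ for which $x\in kV_\sigma$. Hence it is a subcomplex.

\ssec{Proof of Theorem~\ref{t:density}}

\sssec{}

By Corollary~\ref{c:ball}, the set $C_t(x)$ is convex, so it is empty or contractible. By Corollary~\ref{c:truncate}, it is non-empty if and only if $\delta(x)\geq t$. Computing its Euler characteristic, we obtain the following identity of functions on $V(\CO)$:
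$$\mathbf 1_{\{\delta\geq t\}}=\sum_\sigma(-1)^{\dim\sigma}\sum_{k\in G(\CO)/G(\CO)_\sigma}\mathbf 1_{kV_\sigma}.$$

\sssec{}

Now integrate over $V(\CO)$. By \eqref{e:index} and \eqref{e:volume}, the inner sum has integral $\kappa(y)q^{-e(y)}$, where $y$ is any point of $\sigma$. This proves \eqref{e:formula}.

\medskip

The right-hand side of \eqref{e:formula} is an element of $\BZ[q,q^{-1}]$ that does not depend on $K$. It takes values in $[0,1]$ at all prime powers, so it lies in $\BZ[q^{-1}]$. \qed

\section{The zeta function} \label{s:zeta}

\ssec{Proof of Theorem~\ref{t:Igusa}(a)}

\sssec{}

Partition the cone $\bigcup_{t>0}(t\Omega\cap\fa^+)$ into finitely many relatively open rational simplicial cones $\theta$, in such a way that on each $\theta$ every root and every $w_i$ is positive, negative or identically zero. The function $\kappa$ has a constant value $\kappa_\theta$ on $\theta$.

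\medskip

Choose a set $R_\theta\subset\Lambda$ consisting of one generator of each ray of $\overline\theta$. Note that $\chi(r)>0$ for $r\in R_\theta$. Put
$$\Pi_\theta:=\Bigl\{\sum_{r\in R_\theta}c_r\,r\;\Bigm|\;0<c_r\leq1\Bigr\},\qquad
A_\theta(s):=\sum_{t\in\frac1N\BZ}q^{-ts}\int_{\Pi_\theta\cap\{\chi=t\}}q^{-e(y)}\,d\eu.$$
The last sum is finite. We claim that
\begin{equation} \label{e:zeta}
Z(s)=1-(q^{s/N}-1)\sum_\theta\frac{\kappa_\theta\cdot A_\theta(s)}{\prod_{r\in R_\theta}\bigl(1-q^{-e(r)-\chi(r)s}\bigr)}\,.
\end{equation}

\sssec{}

By Proposition~\ref{p:defect}(b) and summation by parts,
$$Z(s)=1-(q^{s/N}-1)\sum_{t\in\frac1N\BZ,\;t>0}q^{-ts}\vol\{\delta\geq t\}.$$
Substitute \eqref{e:formula}, and split each Euler integral according to the cones $\theta$.

\medskip

The cone $\theta$ is the disjoint union of the translates $\Pi_\theta+\sum_r n_r r$ with $n_r\in\BZ_{\geq0}$. The roots and weights take integer values on $R_\theta$ and do not change sign on $\overline\theta$. Hence for $y\in\Pi_\theta$,
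$$e\Bigl(y+\sum_r n_r r\Bigr)=e(y)+\sum_r n_r\,e(r).$$
The Euler integral is invariant under translations. Summing the resulting geometric series for $\on{Re}s\gg0$, we obtain \eqref{e:zeta}. \qed

\ssec{Proof of Theorem~\ref{t:Igusa}(b)}

The following lemma holds for all $p$.

\begin{lem} \label{l:unstable}
For $x\in V(\CO)$, one has $\delta(x)>0$ if and only if the reduction $\bar x\in V(\BF_q)$ is unstable.
\end{lem}

\begin{proof}
Let $y\in Q_k$ and $\chi(y)>0$. The coordinates of $k^{-1}x$ with $w_i(y)>0$ vanish modulo $\varpi$. Every monomial of a semi-invariant of positive degree involves such a coordinate. So $\bar x$ is unstable.

\medskip

Conversely, let $\bar x$ be unstable. Let $G$ act on $\BA^1$ by $\chi^{-1}$. Since invariants separate disjoint closed invariant subsets, the closure of the orbit of $(\bar x,1)\in V\times\BA^1$ meets $V\times\{0\}$. We use Kempf's theorem \cite[Theorem~4.2]{Ke}: over a perfect field, if the orbit closure of a rational point of an affine $G$-variety meets a closed invariant subset defined over that field, then some rational cocharacter takes the point to a limit in that subset.

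\medskip

Invert this cocharacter, conjugate it into $T$ by an element of $G(\BF_q)$, and lift that element to $G(\CO)$. We obtain $k\in G(\CO)$ and $\lambda\in\Lambda$ such that $\chi(\lambda)>0$, and $(k^{-1}x)_i\in\varpi\CO$ whenever $w_i(\lambda)>0$. Then $\epsilon\lambda\in Q_k$ for small $\epsilon>0$, so $\delta(x)>0$.
\end{proof}

\sssec{}

If $g^{-1}x$ is integral, then $v(f_i(x))\geq d\cdot v(\chi(g))$. Hence $\min_iv(f_i(x))\geq d\cdot\delta(x)$, and we may assume that $\delta(x)$ is finite.

\medskip

Since $p\nmid N$, the field $L=K(\varpi^{1/N})$ is tame over $K$. By Proposition~\ref{p:defect}(b) and \eqref{e:model}, there is $g\in G(L)$ with
$$x':=g^{-1}x\in V(\CO_L),\qquad v(\chi(g))=\delta(x).$$
Tame extensions of $L$ are tame over $K$, so the defect of $x'$ over $L$ is zero. By Lemma~\ref{l:unstable} applied over $L$, the reduction of $x'$ is not unstable. Hence some $f_i(x')$ is a unit. For this $i$ we have $v(f_i(x))=d\cdot\delta(x)$. \qed

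\section{Minimality and rational points} \label{s:points}

We now return to minimality over $K$ itself. From here on all triples are standard, and $G_0$ is a product of general linear groups.

\ssec{The key lemma}

\sssec{}

Let $G_0=\prod_lGL_{n_l}$ with all $n_l\geq2$, and put $\bP:=\prod_l\BP^{n_l-1}$. For a non-zero multidegree $d$, let $F_d$ be the space of multihomogeneous forms of multidegree $d$ on $\bP$. The group $G_0$ acts on it by
$$(gf)\bigl((X_l)_l\bigr)=f\bigl((\adj(g_l)X_l)_l\bigr).$$

\begin{lem} \label{l:key}
For a finite collection of forms $f_i\in F_{d_i}(\CO)$, the following are equivalent:

\smallskip

\noindent{\em(i)} The reductions of the $f_i$ have a common zero in $\bP(\BF_q)$.

\smallskip

\noindent{\em(ii)} There is $g\in G_0(K)$ with $v(\det g_l)=1$ for all $l$, and $gf_i\in\varpi F_{d_i}(\CO)$ for all $i$.

\smallskip

\noindent{\em(iii)} There is $g\in G_0(K)$ with $v(\det g_l)\leq1$ for all $l$, and $gf_i\in\varpi F_{d_i}(\CO)$ for all $i$.
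\end{lem}

\begin{proof}
Assume (i). After acting by $G_0(\CO)$, we may suppose that every component of the common zero is $(1:0:\ldots:0)$. Take $g_l=\on{diag}(\varpi,1,\ldots,1)$. Then $\adj(g_l)=\on{diag}(1,\varpi,\ldots,\varpi)$, and (ii) follows. Clearly (ii) implies (iii).

\medskip

Assume (iii). We have $v(\det\adj(g_l))\leq n_l-1$, so some entry of $\adj(g_l)$ has valuation $\leq0$. Hence there is $\xi_l\in\CO^{n_l}$ such that $P_l:=\adj(g_l)\xi_l$ is a primitive vector of $\CO^{n_l}$. Then $f_i((P_l)_l)=(gf_i)((\xi_l)_l)\in\varpi\CO$, which gives (i).
\end{proof}

\ssec{The span of the densities}

\sssec{}

Consider functions of the local field $K$, two of them being identified if they agree whenever $q$ is large enough. They form a vector space over $\BQ(q)$. Let $\CM$ be the subspace spanned by the densities $\rho_V$ of the triples under consideration.

\medskip

The space $\CM$ contains the constants, because $\rho_V=1-q^{-1}$ for $V=\BA^1$ and trivial $G_0$. Theorem~\ref{t:universal} says that $\#Y(\BF_q)\in\CM$.

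\begin{prop} \label{p:zero}
Fix non-zero multidegrees $d_1,\ldots,d_m$. Let $\pi(q)$ be the probability that independent uniformly random forms in $F_{d_1}(\BF_q),\ldots,F_{d_m}(\BF_q)$ have a common zero in $\bP(\BF_q)$. Then $\pi\in\CM$.
\end{prop}

\begin{proof}
For a tuple $b=(b_l)$ of positive integers set
$$V_b:=\bigoplus_l({\det}_l^{-1})^{\oplus b_l}\oplus\bigoplus_iF_{d_i}\,.$$
Consider a vector $((z_l),(f_i))\in V_b(\CO)$, and let $c_l$ be the least valuation of a coordinate of $z_l$. This vector is not minimal if and only if there is $g\in G_0(K)$ with
$$v(\det g_l)\leq c_l-1\ \text{ for all } l,\qquad gf_i\in\varpi F_{d_i}(\CO)\ \text{ for all } i.$$
Let $\beta(c)$ be the measure of the set of $(f_i)$ satisfying this condition. It does not depend on $b$. By Lemma~\ref{l:key},
$$\beta(2,\ldots,2)=\pi(q).$$

Apply Corollary~\ref{c:finite} with all $b_l=1$. It gives $D\geq3$, independent of $K$, such that $\beta(c)$ does not change when each $c_l$ is replaced by $\min(c_l,D)$. Therefore
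$$1-\rho_{V_b}(K)=\sum_{0\leq c_l\leq D}\beta(c)\prod_l h_{c_l}(q^{-b_l}),$$
where $h_c(\xi)=\xi^c-\xi^{c+1}$ for $c<D$, and $h_D(\xi)=\xi^D$.

\medskip

The $h_c$ form a basis of the polynomials of degree $\leq D$. So the matrix $(h_c(q^{-b}))$, with $0\leq c\leq D$ and $1\leq b\leq D+1$, is invertible over $\BQ(q)$, and so are its tensor powers. Hence every $\beta(c)$ lies in $\CM$.
\end{proof}

\sssec{}

For a subset $S\subset\bP(\BF_q)$, let $H_S(d)$ be the codimension in $F_d(\BF_q)$ of the space of forms vanishing on $S$.

\begin{cor} \label{c:Hilbert}
Let $\cD$ be a finite set of non-zero multidegrees, and let $H:\cD\to\BZ$ be any function. Then
$$n_H(q):=\sum_{S\subset\bP(\BF_q),\;H_S|_\cD=H}(-1)^{|S|}$$
belongs to $\CM$.
\end{cor}

\begin{proof}
Take $k_d$ random forms of multidegree $d$ for each $d\in\cD$. By inclusion-exclusion, the probability that they have no common zero in $\bP(\BF_q)$ is
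$$\sum_S(-1)^{|S|}\prod_{d\in\cD}q^{-k_dH_S(d)}=\sum_Hn_H(q)\prod_{d\in\cD}q^{-k_dH(d)}.$$
Here $0\leq H(d)\leq\on{rk}F_d$. By Proposition~\ref{p:zero}, this function lies in $\CM$. Let each $k_d$ run through $1+\on{rk}F_d$ consecutive positive integers. The resulting linear system for the $n_H$ has as its matrix a tensor product of invertible Vandermonde matrices.
\end{proof}

\section{Proof of the main theorem} \label{s:universal}

We deduce Theorem~\ref{t:universal} from Corollary~\ref{c:Hilbert} in two steps. First we use Hilbert functions to label the points of $S$ and to prescribe their incidences. Then we encode equations by incidences.

\ssec{Labeled configurations}

\sssec{}

Let $E$ be a set of cardinality $j\geq3$. Let $\mathcal A$ be the set of subsets of $E$ of cardinality $\geq2$, and let $r:\mathcal A\to\{1,2,3\}$ be a function.

\medskip

Denote by $X_r(q)$ the number of maps $E\to\BP^2(\BF_q)$ such that, for each $A\in\mathcal A$, the image of $A$ spans a subspace of $\BF_q^3$ of dimension $r(A)$.

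\begin{prop} \label{p:config}
The function $X_r$ belongs to $\CM$.
\end{prop}

The proof occupies the rest of this subsection.

\sssec{}

We apply Corollary~\ref{c:Hilbert} to
$$\bP=\BP^2\times\BP^1_*\times\prod_{A\in\mathcal A}\BP^1_A\,.$$
Any $j+1$ or fewer distinct rational points of a product of projective spaces impose independent conditions on the forms of multidegree $(j,\ldots,j)$. Indeed, a product of $j$ multilinear forms separates one of the points from the others. This has two consequences.

\medskip

First, $|S|=j$ if and only if $H_S(j,\ldots,j)=j$.

\medskip

Second, suppose that $|S|=j$. Let $J$ be a non-empty set of factors of $\bP$. The projection to these factors partitions $S$ into \emph{$J$-blocks}. Let $d'$ be a multidegree that vanishes on $J$, and let $d$ be obtained from $d'$ by putting degree $j$ on each factor in $J$. Then
\begin{equation} \label{e:blocks}
H_S(d)=\sum_{B\text{ a $J$-block}}H_B(d'),
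\end{equation}
with the convention $H_B(0)=1$.

\sssec{}

Consider the following conditions on $S\subset\bP(\BF_q)$.

\begin{enumerate}
\item $|S|=j$, and the projection $S\to\BP^1_*$ is injective.

\item For each $A\in\mathcal A$ there are $j-|A|+1$ blocks for the factor $\BP^1_A$, and exactly one of them has more than one element.

\item For distinct $a,b\in E$ there are three blocks for the pair $\BP^1_{E-a}$, $\BP^1_{E-b}$.

\item For $A\in\mathcal A$ and $a\notin A$ there are $j-|A|+1$ blocks for the pair $\BP^1_A$, $\BP^1_{E-a}$.

\item For each $A\in\mathcal A$, the image in $\BP^2$ of the large block in (2) spans a subspace of dimension $r(A)$.
\end{enumerate}

Together they amount to prescribing finitely many values of $H_S$. Indeed, numbers of blocks are given by \eqref{e:blocks} with $d'=0$. If $d'$ is degree $1$ on $\BP^1_*$, then under condition (1) formula \eqref{e:blocks} gives $\sum_B\min(|B|,2)$, which detects the second half of (2). If $d'$ is degree $1$ on $\BP^2$, then under condition (2) it gives $j-|A|$ plus the dimension in (5).

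\medskip

All sets $S$ satisfying (1) have the same sign $(-1)^j$. So by Corollary~\ref{c:Hilbert}, the number of $S$ satisfying (1)--(5) lies in $\CM$.

\sssec{}

Let us compute this number. Let $S_A\subset S$ be the large block in (2); it has $|A|$ elements. Define $s_a\in S$ by $S_{E-a}=S-\{s_a\}$. Condition (3) says that $a\mapsto s_a$ is a bijection $E\to S$. Condition (4) says that $s_a\notin S_A$ for $a\notin A$, that is,
$$S_A=\{s_a\;|\;a\in A\}.$$

Hence to give $S$ is the same as to give the following data:
\begin{itemize}
\item a map $E\to\BP^2(\BF_q)$ counted by $X_r(q)$;
\item an injective map $E\to\BP^1(\BF_q)$;
\item for each $A\in\mathcal A$, an injective map to $\BP^1(\BF_q)$ from the set obtained from $E$ by collapsing $A$ to a point.
\end{itemize}
The number of such data is $X_r(q)$ times a non-zero polynomial in $q$. This proves Proposition~\ref{p:config}. \qed

\ssec{From incidences to equations}

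This step is von Staudt's classical construction, which also underlies Mn\"ev's universality theorem and \cite{BB}. We allow points to coincide, so its simplest form suffices.

\sssec{}

Point counts are additive, so we may assume that $Y$ is affine. After introducing auxiliary variables, we may assume that $Y(\BF_q)$ is the set of tuples $(x_0,\ldots,x_m)$, with $x_0=0$ and $x_1=1$, that satisfy a fixed list of equations of the forms
$$x_a+x_b=x_c\qquad\text{and}\qquad x_ax_b=x_c\,.$$

\sssec{}

Consider configurations in $\BP^2(\BF_q)$ consisting of points $P_{ab}$, for $0\leq a,b\leq m$, and three further points $I_1,I_2,I_3$, subject to the following conditions:
\begin{itemize}
\item no three of $P_{00},P_{11},I_1,I_2$ are collinear;
\item $I_3$ lies on the lines $I_1I_2$ and $P_{00}P_{11}$;
\item each $P_{aa}$ lies on the line $P_{00}P_{11}$ and differs from $I_3$;
\item each $P_{ab}$ lies on the lines $P_{aa}I_2$ and $P_{bb}I_1$.
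\end{itemize}

A unique element of $PGL_3(\BF_q)$ moves $P_{00}$ and $P_{11}$ to the affine points $(0,0)$ and $(1,1)$, and moves $I_1$ and $I_2$ to the horizontal and vertical points at infinity. The conditions then say that $P_{ab}=(x_a,x_b)$ for a tuple $(x_a)$ with $x_0=0$ and $x_1=1$, which is otherwise arbitrary.

\sssec{}

The equation $x_ax_b=x_c$ holds if and only if $P_{00},P_{1a},P_{bc}$ are collinear. The equation $x_a+x_b=x_c$ holds if and only if $P_{0a},P_{bc},I_3$ are collinear. Impose these collinearities for the equations of $Y$. The number of configurations is then
$$\#PGL_3(\BF_q)\cdot\#Y(\BF_q).$$

All our conditions concern dimensions of spans. So this number is a finite sum of functions $X_r(q)$, over a set of $r$ that does not depend on $q$. By Proposition~\ref{p:config}, $\#Y(\BF_q)\in\CM$. This proves Theorem~\ref{t:universal}. \qed

\section{An explicit counterexample} \label{s:tau}

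In this section we prove Theorem~\ref{t:tau}. We take $K=\BQ_p$ with $p\geq5$. The symbols $R_1,R_2,\ldots$ denote rational functions. It is known that $\tau(p)$ occurs in the point counts of plane cubics, see \cite{Ka}; we have to check that it survives in $\rho_V$.

\ssec{Reduction to moments}

\sssec{}

Write a vector of $V(\BZ_p)$ as $(u,z,f_0,f_1,f_2,f_3)$, where $f_0$ is the cubic. Outside a set of measure $p^{-28}$, the vector $u$ is non-zero modulo $p$. For such $u$, an element $g\in GL_3(\BQ_p)$ makes $u$ and $z$ divisible by $p$ if and only if
$$1\leq v(\det g)\leq v(z)-1.$$

If $v(z)\leq1$, the vector is therefore minimal. If $v(z)\geq3$, it is not, as one sees by taking $g=\on{diag}(p,p,1)$. If $v(z)=2$, Lemma~\ref{l:key} applies. Hence
\begin{equation} \label{e:rho}
1-\rho_V(\BQ_p)=p^{-3}+(p^{-2}-p^{-3})\,\pi(p)+O(p^{-28}),
\end{equation}
where $\pi(p)$ is the probability that the reductions of $f_0,\ldots,f_3$ have a common zero in $\BP^2(\BF_p)$.

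\sssec{}

For $f\in F_3(\BF_p)$ let $n(f)$ be the number of its zeros in $\BP^2(\BF_p)$. Put
$$S_j:=p^{-3j}\cdot p^{-10}\sum_{f\in F_3(\BF_p)}\binom{n(f)}{j}.$$
Any $26$ or fewer points impose independent conditions on forms of degree $25$. So for $j\leq26$, the number $S_j$ is the $j$-th term of the inclusion-exclusion formula for $\pi(p)$.

\medskip

Since $n(f)\leq p^2+p+1$, we have $S_{26}=O(p^{-26})$. By Bonferroni's inequalities,
\begin{equation} \label{e:Bonferroni}
\pi(p)=\sum_{j=1}^{25}(-1)^{j-1}S_j+O(p^{-26}).
\end{equation}

\ssec{The moments}

\sssec{Singular cubics}

Sort the singular forms $f$ into the following classes:
\begin{itemize}
\item the zero form;
\item products of three linear forms over $\overline\BF_p$, according to multiplicities, concurrency, and the cycle type of Frobenius;
\item unions of a smooth conic and a line, according to the number of their rational intersection points;
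\item geometrically irreducible singular cubics, according to the number of rational tangents at the singular point.
\end{itemize}
In the last case, after moving the singular point to $(0:0:1)$, the form becomes $Z\,Q(X,Y)+C(X,Y)$ with $Q\neq0$ coprime to $C$.

\medskip

On each class, $n(f)$ is given by a polynomial in $p$, and so is the number of forms in the class. Hence the singular forms contribute a rational function of $p$ to each $S_j$.

\sssec{Smooth cubics}

A smooth cubic over $\BF_p$ is isomorphic, as a curve, to its Jacobian $E$. This curve has $\#E(\BF_p)$ divisor classes of degree $3$, and it has $\#E(\BF_p)\cdot\#\on{Aut}(E)$ automorphisms. It follows that the number of smooth forms with Jacobian $E$ is $\#GL_3(\BF_p)/\#\on{Aut}(E)$.

\medskip

Write $\#E(\BF_p)=p+1-a_E$, and set
$$M_k:=\sum_{E/\BF_p}\frac{a_E^k}{\#\on{Aut}(E)}\,.$$
We use Birch's theorem \cite{Bi}: $M_k=0$ for odd $k$, $M_k$ is a polynomial in $p$ for even $k\leq8$, and $M_{10}+\tau(p)$ is a polynomial in $p$. Since $M_0=p$, Hasse's bound gives $M_k=O(p^{1+k/2})$ for all $k$. By \cite{Del}, $|\tau(p)|\leq2p^{11/2}$.

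\sssec{}

Expand $\binom{p+1-a}{j}=\sum_{k\leq j}c_{jk}(p)\,a^k$. Here $c_{jk}$ is a polynomial of degree at most $j-k$, and $c_{10,10}=1/10!$. The smooth forms contribute to $S_j$ the quantity
$$\gamma(p)\,p^{-3j}\sum_{k\leq j}c_{jk}(p)\,M_k\,,\qquad \gamma(p):=\frac{\#GL_3(\BF_p)}{p^{10}}=p^{-1}+O(p^{-2}).$$

The terms with $k\leq9$ are rational functions of $p$. A term with $k\geq11$ is $O(p^{-2j-k/2})=O(p^{-27})$. A term with $k=10$ is a rational function minus $\gamma(p)p^{-3j}c_{j,10}(p)\tau(p)$, and the latter is $O(p^{-27})$ for $j\geq11$. So \eqref{e:Bonferroni} gives
$$\pi(p)=R_1(p)+\frac{\tau(p)}{10!\,p^{31}}+O(p^{-26}).$$
Together with \eqref{e:rho}, this proves the expansion in Theorem~\ref{t:tau}.

\ssec{End of the proof}

Suppose that $\rho_V(\BQ_p)$ agrees with a rational function on an infinite set of primes $\mathcal P$. Then
$$\tau(p)=R_2(p)+O(p^5),\qquad p\in\mathcal P.$$
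Since $|\tau(p)|\leq2p^{11/2}$, the degree of $R_2$ is at most $5$. Hence $\tau(p)/p^{11/2}\to0$ along $\mathcal P$.

\medskip

By \cite{BGHT}, the numbers $\tau(p)/p^{11/2}$ are equidistributed in $[-2,2]$ with respect to the Sato--Tate measure, which has no atoms. So $\mathcal P$ has density zero. \qed

\end{document}
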